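# Convergence of Markovian stochastic approximation without drift or mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stochastic approximation driven by a controlled Markov chain, with a field that may be discontinuous in the parameter. Convergence theorems for such algorithms require a drift condition or a rate of ergodicity, or else postulate that the controlled chain is tight. We show that irreducibility is enough when the kernels are reversible and their transition probabilities and invariant laws are log-Lipschitz in the parameter. The main result is an ergodic theorem for integrable functions. It holds for every adaptation rule whose $n$-th increment is at most $c_\star/n$, where $c_\star$ does not depend on how slowly the kernels mix. Stability and almost sure convergence of stochastic approximation follow. Counterexamples show that the order $1/n$, the smallness of the constant and the log-Lipschitz condition cannot be dropped. We apply the results to adaptive Markov chain Monte Carlo and to algorithms of Wang–Landau type, with no condition on the tails of the target.

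## 1. Introduction

A stochastic approximation (SA) algorithm [20] looks for a zero of a function $h$, defined on an open set $\Theta\subseteq\mathbb R^d$, that cannot be evaluated exactly. In the Markovian setting $h(\theta)=\pi_\theta(H_\theta)$, where $\pi_\theta$ is the invariant law of a transition kernel $P_\theta$ on a space $\mathsf X$. The algorithm is
$$\theta_{n+1}=\theta_n+\gamma_{n+1}H_{\theta_n}(X_{n+1}),\tag{1.1}$$
and $(X_n,\theta_n)$ is a *controlled chain*: it is adapted to a filtration $(\mathcal F_n)$ and
$$\mathbb P(X_{n+1}\in B\mid\mathcal F_n)=P_{\theta_n}(X_n,B).\tag{1.2}$$

We ask how much ergodicity this algorithm needs. If $P_\theta$ does not depend on $\theta$ and $\gamma_n$ is of order $1/n$, the ergodic theorem averages out the noise and no rate is required [12, 16]. With feedback, $(X_n)$ is neither Markov nor stationary, and that theorem no longer applies.

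The usual substitute is the Poisson equation [3], whose solutions are controlled by a geometric drift condition, locally uniform in $\theta$ [1]. Fort, Moulines, Schreck and Vihola [10] showed that this approach tolerates discontinuities of $\theta\mapsto H_\theta(x)$, but kept the drift condition and geometric ergodicity. Related results use subgeometric drift [2], drift with deteriorating constants [22], or stronger Lyapunov conditions [5]. Arguments based on occupation measures [4, 12] need no rate, but assume compactness or tightness of the controlled chain.

The theory of adaptive Markov chain Monte Carlo (MCMC) has the same difficulty; see the review [13]. One assumes containment [21] or a bound in probability on the chain [7], or one adapts only in a bounded region of the state space [8]. Such conditions have to be checked model by model, and geometric drift often fails for heavy-tailed targets. Some restriction is unavoidable, since an adaptive Gibbs sampler can be transient even when its selection probabilities converge [14].

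We prove that, for a large class of reversible kernels, a restriction on the *speed of the parameter* can replace all these conditions. Theorem 2.1 is an ergodic theorem for (1.2) in which the kernels are only irreducible, the test functions are only integrable, and the adaptation rule is arbitrary. Theorem 2.2 deduces stability and convergence of the restarted algorithm of [1, 6, 10] for discontinuous fields. Convergence is almost sure for steps $c/n$ with $c$ small, and can fail with positive probability for $c$ large. To our knowledge, no earlier theorem of this kind dispenses with both drift and tightness assumptions. The price, compared with [10], is reversibility, a stronger form of continuity of the kernels, and smaller steps.

The proof does not use the Poisson equation. We regard the law of $(X_n,\theta_n)$ as a function of $x$ whose values are measures on $\Theta$. We then construct a convex functional of these measures which satisfies an energy inequality, as the squared $L^2$ norm does for the heat equation. Together with Hardy's inequality, this gives recurrence. Together with a spectral estimate, it gives a version of Kac's bound on return times that is uniform over adaptation rules.

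Section 2 states the results. Section 3 gives applications and counterexamples. Sections 4 and 5 contain the proofs.

## 2. Main results

The space $\mathsf X$ is standard Borel, and kernels and fields are jointly measurable in $(\theta,x)$.

**H1.** Each $P_\theta$ is reversible with respect to a probability $\pi_\theta$ and is $\pi_\theta$-irreducible.

**H2.** For every compact $\mathcal K\subset\Theta$ there is $\Lambda<\infty$ such that, for all $\theta,\theta'\in\mathcal K$, $x\in\mathsf X$ and measurable $B$,
$$\pi_{\theta'}(B)\le e^{\Lambda|\theta-\theta'|}\pi_\theta(B),\qquad P_{\theta'}(x,B\setminus\{x\})\le e^{\Lambda|\theta-\theta'|}P_\theta(x,B\setminus\{x\}).$$

Condition H2 is read off the formula for the kernel. It says nothing about mixing, and it is void when $P_\theta$ does not depend on $\theta$. Under H2 the laws $\pi_\theta$ have the same null sets and integrable functions. We write $\pi$ for any one of them.

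**H3.** (a) For every compact $\mathcal K$ there is a $\pi$-integrable $W:\mathsf X\to[1,\infty)$ with $|H_\theta|\le W$ for $\theta\in\mathcal K$.
(b) For every $\theta$ and $\pi$-almost every $x$, the map $\theta'\mapsto H_{\theta'}(x)$ is continuous at $\theta$.

The null set in (b) may depend on $\theta$, so indicator functions are allowed. This condition is weaker than the integrated Hölder condition H4 of [10]. Under H2 and H3, the mean field $h(\theta)=\pi_\theta(H_\theta)$ is continuous, by dominated convergence.

In the first theorem, $\theta_n$ need not follow (1.1), and $H$ may take values in any Euclidean space. Put
$$S_n=\sum_{k=1}^n\{H_{\theta_{k-1}}(X_k)-h(\theta_{k-1})\}.$$

**Theorem 2.1.** *Assume H1–H3 and let $\mathcal K\subset\Theta$ be compact. Consider controlled chains with $\theta_n\in\mathcal K$ for all $n$, for which the law of $X_0$ is absolutely continuous with respect to $\pi$.*

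*(i) There is $c_\star=c_\star(\mathcal K)>0$, depending only on $d$, $\Lambda$ and $\operatorname{diam}\mathcal K$, with the following property. If $|\theta_{n+1}-\theta_n|\le c_\star/n$ for all $n$ beyond some deterministic index, then $S_n/n\to0$ almost surely.*

*(ii) Fix $\theta_0$, the law of $X_0$, and $c,\eta>0$. For all large enough $n_0$, every chain such that $|\theta_{n+1}-\theta_n|\le c/(n+n_0)$ for all $n$ satisfies*
$$\mathbb P\big(S_n/n\to0\ \text{ and }\ |S_n|\le\eta(n+n_0)\text{ for all }n\big)\ge1-\eta .$$

We now describe the algorithm. Fix $\theta_\star\in\Theta$, a law $\mu_\star\ll\pi$, step sizes $\gamma_n$ and cut-off levels $M_n\in(0,\infty]$. The *run of index $i$* starts from $\theta_0=\theta_\star$ and $X_0\sim\mu_\star$. As long as it stays in $\Theta$, it follows (1.2) and
$$\theta_n=\theta_{n-1}+\gamma_{i+n}H_{\theta_{n-1}}(X_n)\,\mathbf 1\{|H_{\theta_{n-1}}(X_n)|\le M_{i+n}\}.$$
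For a field that is bounded in $x$, locally uniformly in $\theta$, we take $M_n=\infty$ and recover (1.1).

Let $\mathcal K_i\subset\operatorname{int}\mathcal K_{i+1}$ be compact sets with union $\Theta$ and $\theta_\star\in\mathcal K_0$. The *stabilized algorithm* performs independent runs of index $0,1,\dots$, abandoning run $i$ if it leaves $\mathcal K_i$.

**H4.** There is a $C^1$ function $w:\Theta\to[0,\infty)$ with compact sublevel sets such that $\langle\nabla w,h\rangle\le0$ and $\mathcal L=\{\langle\nabla w,h\rangle=0\}$ is compact.

**H5.** The $\gamma_n$ are positive and nonincreasing, $\sum\gamma_n=\infty$, $\sup n\gamma_n<\infty$ and $M_n\to\infty$. For every compact $\mathcal K$,
$$c(\mathcal K):=\limsup_n\ n\gamma_n\min\Big(M_n,\sup_{\mathcal K\times\mathsf X}|H|\Big)<\infty .$$

For bounded fields, $c(\mathcal K)=0$ whenever $n\gamma_n\to0$. For any field, $c(\mathcal K)=0$ if $\gamma_n\sim1/(n\log n)$ and $M_n\sim\sqrt{\log n}$.

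**Theorem 2.2.** *Assume H1–H5. The stabilized algorithm almost surely restarts only finitely often. If moreover $w(\mathcal L)$ has empty interior, the following hold.*

*(i) If $c(\mathcal K)<c_\star(\mathcal K)$, every run converges to a connected component of $\mathcal L$, almost surely on the event that it stays in $\mathcal K$. In particular, if $c(\mathcal K)=0$ for all $\mathcal K$, the stabilized algorithm converges almost surely to a connected component of $\mathcal L$.*

*(ii) Whatever the values of $c(\mathcal K)$, run $i$ stays in $\mathcal K_i$ and converges to a connected component of $\mathcal L$ with probability tending to one as $i\to\infty$.*

Both theorems are proved in Section 4.

## 3. Examples### 3.1. Adaptive MCMC and quantile estimation

Consider the following families, with a fixed target $\pi$.

- (a) Random-scan samplers $P_\theta=\sum_i\theta^{(i)}P^{(i)}/\sum_i\theta^{(i)}$, with $\theta\in(0,\infty)^d$. The $P^{(i)}$ are $\pi$-reversible, for instance Gibbs or Metropolis-within-Gibbs updates, and their average is $\pi$-irreducible.
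- (b) Random walk Metropolis kernels with Student increments and scale matrix $\theta$.
- (c) Independence samplers with a Student proposal whose location and scale matrix form $\theta$.

In (b) and (c), $\pi$ is *any* probability density on a Euclidean space, $\mathsf X=\{\pi>0\}$, and the number of degrees of freedom is fixed.

**Proposition 3.1.** *These families satisfy H1 and H2. Under any adaptation rule with $\theta_n\in\mathcal K$ and $|\theta_{n+1}-\theta_n|\le c_\star/n$, we have $n^{-1}\sum_{k=1}^nf(X_k)\to\pi(f)$ almost surely for every $f\in L^1(\pi)$. In case (a) the initial law must be absolutely continuous with respect to $\pi$; in cases (b) and (c) it is arbitrary.*

The proof is in Section 5.1.

Theorem 2.2 also covers the quantile field $H_\theta(x)=q-\mathbf 1\{\phi(x)\le\theta\}$ of [10], with $0<q<1$, for any irreducible reversible sampler of $\pi$. It suffices that $\phi$ have an atomless law under $\pi$. Indeed, H3 then holds, and H4 holds with $w'(\theta)=\pi(\phi\le\theta)-q$.

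### 3.2. Moment matching and the Wang–Landau algorithm

Let $\phi:\mathsf X\to\mathbb R^d$ be bounded and let $\pi_\theta(dx)\propto e^{\langle\theta,\phi(x)\rangle}\pi(dx)$. Let $P_\theta$ be the Metropolis–Hastings kernel for $\pi_\theta$ with a fixed proposal kernel. Set $H_\theta(x)=s-\phi(x)$, where $s$ is interior to the convex hull of the support of the law of $\phi$.

This recursion computes maximum likelihood estimators, as in [23]. When $\phi$ lists the indicators of $d$ cells of a partition into $d+1$ cells, it is an SA form of the Wang–Landau algorithm, studied in [9, 15] under minorization or drift conditions.

**Proposition 3.2.** *If $P_0$ is $\pi$-irreducible, then H1–H4 hold, and $\mathcal L$ consists of the unique solution of $\pi_\theta(\phi)=s$.*

The proof is in Section 5.1.

### 3.3. Sharpness of the assumptions

In the next examples, $\mathsf X$ is countable, $\Theta=\mathbb R$, $\pi_\theta=\pi$, and H1, H3 and H4 hold. The field is bounded in $x$, locally uniformly in $\theta$, and $w(\mathcal L)$ has empty interior. We say that (1.1) *fails* if, for some starting point, the iterates are bounded but $\operatorname{dist}(\theta_n,\mathcal L)\not\to0$ with positive probability.

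**Proposition 3.3.**

*(i) There is an example satisfying H2 in which (1.1) fails for $\gamma_n=c/(n+c)$, for every large enough $c$.*

*(ii) For every nonincreasing sequence $\gamma_n\le1$ with $\sup n\gamma_n=\infty$, there is an example in which $P_\theta$ does not depend on $\theta$ and (1.1) fails.*

*(iii) There is an example in which $\theta\mapsto P_\theta(x,\cdot)$ is Lipschitz in total variation, uniformly in $x$, and (1.1) fails for $\gamma_n=c/n$, for every $c\in(0,1/4]$.*

The proof is in Section 5.2. Part (ii) is a standard phenomenon for weighted averages, and the other two constructions are in the spirit of [14].

Condition H2 does exclude some important models, such as Gaussian proposals with adapted scale on an unbounded space. We do not treat nonreversible kernels.

## 4. Proofs

Section 4.1 is deterministic. Section 4.2 derives the theorems from a recurrence statement and a tightness statement. The energy inequality is established in Sections 4.3 and 4.4, and the two statements are proved in Sections 4.5 and 4.6. The letter $C$ denotes constants that may change from line to line.

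### 4.1. Stability and convergence of perturbed recursions

The following argument is of the classical Kushner–Clark type [11].

**Lemma 4.1.** *Assume H4 and H5, and that $h$ is continuous. Let $\theta_0=\theta_\star$, $\theta_n=\theta_{n-1}+\gamma_{i+n}(h(\theta_{n-1})+\xi_n)$ and $\Xi_n=\xi_1+\dots+\xi_n$.*

*(a) There are a compact $\mathcal W\ni\theta_\star$ and $\eta>0$ such that, for large $i$, the sequence never leaves $\mathcal W$, provided $|\Xi_n|\le\eta(n+i)$ up to and including its exit time from $\mathcal W$.*

*(b) If the sequence stays in a compact subset of $\Theta$, $\Xi_n/n\to0$ and $w(\mathcal L)$ has empty interior, then it converges to a connected component of $\mathcal L$.*

*Proof.* If $|\Xi_k|\le\eta(k+i)$ for $m\le k\le n$, summation by parts gives
$$\Big|\sum_{k=m+1}^n\gamma_{i+k}\xi_k\Big|\le\eta\Big(2\sup_kk\gamma_k+\sum_{k=m+1}^n\gamma_{i+k}\Big).$$
Let $T$ be small, let $\eta\le T^2$, and suppose the steps are at most $T$. Cut time into windows on which the steps have a sum $T'\in[T,2T]$. If a window starts at a point $\theta$ of a fixed compact set, the iterates remain within $O(T)$ of $\theta$. Across the window, $w$ changes by $T'\langle\nabla w,h\rangle(\theta)+o(T)$, uniformly in $\theta$.

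Let $y_1<y_2$ with $[y_1,y_2]\cap w(\mathcal L)=\emptyset$. For small $T$, the value of $w$ decreases across every window starting in $\{y_1\le w\le y_2\}$. It varies by less than $(y_2-y_1)/3$ within every window starting in $\{w\le y_2\}$. Hence $w(\theta_n)$ cannot pass from below $y_1$ to above $y_2$.

Taking $y_1>\max_{\mathcal L\cup\{\theta_\star\}}w$ and $\mathcal W=\{w\le y_2\}$ proves (a). In (b), every such interval is crossed upwards only finitely often. Since $w(\mathcal L)$ is closed with empty interior, $w(\theta_n)$ converges. Windows starting near a limit point outside $\mathcal L$ would lower $w$ by a fixed amount, so no such point exists. The limit set is connected because the increments tend to zero. ∎

### 4.2. Proofs of Theorems 2.1 and 2.2

Fix $\mathcal K$ and $\theta_\circ\in\mathcal K$, and put $\pi=\pi_{\theta_\circ}$ and $\Gamma=e^{\Lambda\operatorname{diam}\mathcal K}$. All chains are as in Theorem 2.1. If $\pi$ is a point mass then $S_n=0$, so we exclude this case.

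**Proposition 4.2.** *Assume H1 and H2. There is $c_\star>0$, depending only on $d,\Lambda,\operatorname{diam}\mathcal K$, such that a chain as in Theorem 2.1(i) almost surely visits any given set of positive $\pi$-measure infinitely often.*

Let $\mathfrak C(c,n_0)$ be the class of chains with $|\theta_{n+1}-\theta_n|\le c/(n+n_0)$ for all $n$. Limits as $n_0\to\infty$ are taken with $c$, $\theta_0$ and the law of $X_0$ fixed, and are uniform over this class.

Given a set $\mathsf C$, let $\mathcal R=\{X_n\in\mathsf C\text{ infinitely often}\}$. Call a nonnegative variable $Z$, defined for every such chain, *negligible* if it is almost surely finite on $\mathcal R$ and $Z/n_0\to0$ in probability as $n_0\to\infty$.

**Proposition 4.3.** *Assume H1 and H2. Let $W:\mathsf X\to[1,\infty)$ be $\pi$-integrable and let $c>0$. There is a set $\mathsf C$ with $\pi(\mathsf C)>0$ such that, in the class $\mathfrak C(c,n_0)$, $\mathbb P(\mathcal R)\to1$ as $n_0\to\infty$. Moreover, for every $\eta>0$ there is $\delta>0$ such that*
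$$\sup_{n\ge0}\Big\{\sum_{k<n}(W\mathbf 1_B)(X_k)-\eta n\Big\}$$
*is negligible whenever $\pi(B)\le\delta$.*

*Proof of Theorem 2.1.* A chain as in (i) belongs to $\mathfrak C(c,1)$ for some $c$, and has $\mathbb P(\mathcal R)=1$ by Proposition 4.2. So both parts follow if $\sup_n(|S_n|-5\eta n)$ is negligible for every $\eta\in(0,1/2)$.

Put $\bar H_\theta=H_\theta-h(\theta)$ and enlarge $W$ so that $|\bar H_\theta|\le W$ on $\mathcal K$. The function
$$\omega_{\theta,r}=\sup\{|\bar H_{\theta'}-\bar H_\theta|:\theta'\in\mathcal K,\ |\theta'-\theta|\le r\}$$
is universally measurable, and $\pi(\omega_{\theta,r})\to0$ as $r\to0$ by H3. The convergence is uniform on $\mathcal K$ by compactness, since $\omega_{\theta,r}\le2\omega_{\theta',2r}$ when $|\theta-\theta'|\le r$.

Let $Q_\theta=(I+P_\theta)/2$, so that $Q_\theta\ge Q_{\theta_\circ}/(2\Gamma)$. For an irreducible aperiodic kernel, the state space is an increasing union of small sets [17, Section 5.5]. We can therefore choose a set $\mathsf D$ on which $W$ is bounded, with $\pi(\mathsf D^c)\le\delta$ and $\sup_{\mathcal K}\pi_\theta(W\mathbf 1_{\mathsf D^c})\le\eta$, such that
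$$Q_\theta^k(x,\cdot)\ge\epsilon\nu_0\qquad(x\in\mathsf D,\ \theta\in\mathcal K)$$
for some $k\ge1$, $\epsilon>0$ and probability $\nu_0$. Proposition 4.3 controls the terms of $S_n$ coming from visits to $\mathsf D^c$.

For any $x$ and $\theta\in\mathcal K$, let
$$\mu=\frac1m\sum_{l=1}^mP_\theta^l(x,\cdot),\qquad\sigma=\mu-\frac{\mu(\mathsf D)}{\pi_\theta(\mathsf D)}\pi_\theta .$$
In total variation norm, $\|\sigma Q_\theta^k-\sigma\|\le k/m$. Since $\sigma(\mathsf D)=0$, the minorization gives $\|\sigma Q_\theta^k\|\le\|\sigma\|-\epsilon|\sigma|(\mathsf D)$. Hence $|\sigma|(\mathsf D)\le k/(m\epsilon)$, and
$$|\mu(\mathbf 1_{\mathsf D}\bar H_\theta)|\le2\eta+C/m,\qquad\mu(\mathbf 1_{\mathsf D}\omega_{\theta,r})\le2\pi_\theta(\omega_{\theta,r})+C/m .$$

Suppose the increments of the parameter after time $t$ are at most $v$. By H2, the conditional law of $(X_{t+1},\dots,X_{t+m})$ is within $Cm^2v$ of its law under the fixed kernel $P_{\theta_t}$. Use the preceding bounds with $r=mv$, choosing $m$ large and then $v$ small. For $t\ge c/v$ this gives
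$$\Big|\mathbb E\Big[\sum_{l=t+1}^{t+m}(\mathbf 1_{\mathsf D}\bar H_{\theta_{l-1}})(X_l)\,\Big|\,\mathcal F_t\Big]\Big|\le3\eta m .$$
The sums over consecutive blocks of length $m$, minus their conditional means, are bounded martingale differences. By Azuma's inequality, their sum up to time $n$ is at most $\eta n+Z$ in norm for all $n$, with $Z$ uniformly bounded in probability. The initial terms and the incomplete block are bounded. This proves the claim. ∎

*Proof of Theorem 2.2.* If a run leaves a compact set $\mathcal K$, replace the offending parameter by its predecessor and keep it constant afterwards. This gives a controlled chain in $\mathcal K$, whose sums $S_n$ agree with those of the run up to and including the exit time.

The noise $\Xi_n$ of Lemma 4.1 differs from $S_n$ by the terms that were cut off. Once $M_{i+k}\ge b$, the $k$-th such term is at most $(W\mathbf 1_{\{W>b\}})(X_k)$. Apply Theorem 2.1 both to $H$ and to $W\mathbf 1_{\{W>b\}}$, with $b$ large. Its conclusions then hold for $\Xi_n$, with $n_0=i$ in part (ii).

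Lemma 4.1(b) now gives (i) for a single run. Taking $\mathcal K=\mathcal W$ in Lemma 4.1(a) shows that run $i$ stays in $\mathcal W$, with $\Xi_n/n\to0$, with probability tending to one. Since $\mathcal W\subset\mathcal K_i$ for large $i$, this gives (ii). Since the runs are independent, it also shows that there are finitely many restarts. ∎

### 4.3. A convex functional on measures

Write $\|g\|_L=\sup|g|+\operatorname{Lip}(g)$ and $\|\sigma\|_*=\sup\{\sigma(g):\|g\|_L\le1\}$. For a nonnegative measure, $|\mu|$ is its mass.

**Lemma 4.4.** *Let $\Lambda'\ge1$. To every finite nonnegative measure $\mu$ on the unit ball of $\mathbb R^d$ one can assign measurably a number $\Psi(\mu)$ and a function $\psi_\mu\ge0$ on $\mathbb R^d$ so that, with $C=C(d,\Lambda')$:*

*(a) $C^{-1}|\mu|^2\le\Psi(\mu)\le C|\mu|^2$ and $\|\psi_\mu\|_L\le C|\mu|$;*

*(b) $\Psi(\mu)-\Psi(\mu')\le(\mu-\mu')(\psi_\mu)$;*

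*(c) if $a\ge1/\Lambda'$ and $\|a\|_L\le\Lambda'$, then $(\mu-\mu')\big(a(\psi_\mu-\psi_{\mu'})\big)\ge C^{-1}\|\mu-\mu'\|_*^2$.*

The construction uses a squared $\ell^\alpha$ norm with $\alpha$ close to one, a device familiar from convex optimization [18].

*Proof.* We first work on $[0,1]^d$ and prove (c) when $\|a-1\|_L\le\epsilon_0(d)$.

**Step 1: construction.** For $k\ge0$ and $z\in2^{-k}\mathbb Z^d\cap[0,1]^d$, let $e_{k,z}$ be the hat function. It is multilinear on each dyadic cube of side $2^{-k}$, equals one at $z$, and vanishes at the other nodes of level $k$. These functions are nonnegative and satisfy
$$\sum_ze_{k,z}=1,\qquad e_{k,z}=\sum_{z'}e_{k,z}(z')e_{m,z'}\quad(m\ge k).$$
Put $\sigma_{k,z}=\sigma(e_{k,z})$, $\alpha=1+1/(4d)$ and
$$\mathcal N=\Big(\sum_{k,z}3^{-k}\mu_{k,z}^\alpha\Big)^{1/\alpha},\qquad\Psi(\mu)=\tfrac12\mathcal N^2,\qquad\psi_\mu=\mathcal N^{2-\alpha}\sum_{k,z}3^{-k}\mu_{k,z}^{\alpha-1}e_{k,z}.$$
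The number $\mathcal N$ is comparable to $|\mu|$, and level $k$ of $\psi_\mu$ has norm $\|\cdot\|_L$ at most $C|\mu|(2/3)^k$. This proves (a). Hölder's inequality proves (b).

**Step 2: multipliers.** Let $\sigma$ have a bounded density with respect to $\mu\ne0$. Omitting terms with $\mu_{k,z}=0$, set
$$D_k(\sigma)^2=\sum_z\mu_{k,z}^{\alpha-2}\sigma_{k,z}^2,\qquad[\sigma]^2=\mathcal N^{2-\alpha}\sum_k3^{-k}D_k(\sigma)^2 .$$
We claim that
$$[g\sigma]\le C\|g\|_L[\sigma].\tag{4.1}$$
Let $I_m$ denote interpolation at level $m$, and let $e=e_{k,z}$. Then
$$ge=g(z)e+\sum_{m>k}(I_m-I_{m-1})(ge).$$
Because $I_{m-1}e=e$, the $m$-th term takes at a node $z'$ of level $m$ the value
$$\sum_{z''}\big(g(z')-g(z'')\big)e(z'')e_{m-1,z''}(z').$$
This is at most $C2^{-m}\|g\|_Le(z')$ in absolute value. Consequently
$$|(g\sigma)_{k,z}|\le C\|g\|_L\sum_{m\ge k}2^{k-m}\sum_{z'}e_{k,z}(z')|\sigma_{m,z'}| .$$
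We have $\sum_{z'}e_{k,z}(z')\mu_{m,z'}=\mu_{k,z}$ and $\sum_{z'}e_{k,z}(z')\le2^{d(m-k)}$. The Cauchy–Schwarz and Hölder inequalities therefore give
$$\Big(\sum_{z'}e_{k,z}(z')|\sigma_{m,z'}|\Big)^2\le2^{(m-k)/4}\mu_{k,z}^{2-\alpha}\sum_{z'}e_{k,z}(z')\mu_{m,z'}^{\alpha-2}\sigma_{m,z'}^2 .$$
Multiply by $\mu_{k,z}^{\alpha-2}$ and sum over $z$. By Minkowski's inequality,
$$D_k(g\sigma)\le C\|g\|_L\sum_{m\ge k}2^{-7(m-k)/8}D_m(\sigma).$$
Since $2^{-7/8}\sqrt3<1$, Young's convolution inequality yields (4.1). As $\mu_{0,z}\le\mathcal N$, we also get $|\sigma(g)|\le\sum_z|(g\sigma)_{0,z}|\le C[g\sigma]$. Thus $\|\sigma\|_*\le C[\sigma]$.

**Step 3: monotonicity.** Let $\sigma=\mu-\mu'\ne0$ and $\mu_s=\mu'+s\sigma$. The function $s\mapsto\sigma(a\psi_{\mu_s})$ is continuous on $[0,1]$. On $(0,1)$ we have $|\sigma|\le\mu_s/\min(s,1-s)$, which justifies termwise differentiation. The derivative is $\mathcal B(\sigma,a\sigma)$, where, with all coefficients evaluated at $\mu_s$,
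$$\mathcal B(\sigma,\sigma')=(\alpha-1)\mathcal N^{2-\alpha}\sum_{k,z}3^{-k}\mu_{k,z}^{\alpha-2}\sigma_{k,z}\sigma'_{k,z}+(2-\alpha)\mathcal N^{-2}\sigma(\psi_{\mu_s})\sigma'(\psi_{\mu_s}).$$
By Cauchy–Schwarz, $(\alpha-1)[\sigma]^2\le\mathcal B(\sigma,\sigma)\le[\sigma]^2$. Hence (4.1) gives
$$\mathcal B(\sigma,a\sigma)\ge(\alpha-1-C\epsilon_0)[\sigma]^2\ge C^{-1}\|\sigma\|_*^2$$
for small $\epsilon_0$. Integrating in $s$ proves (c) on the cube.

**Step 4: localization.** Cover the ball by finitely many cubes with side depending only on $d$ and $\Lambda'$. Take them so small that, in the rescaled coordinates of each cube, $a$ divided by its value at the centre is within $\epsilon_0$ of one. Let $(\chi_l)$ be a subordinate Lipschitz partition of unity on the ball, and let $\Psi^l,\psi^l$ be the objects of Step 1 on the $l$-th cube. Then
$$\Psi(\mu)=\sum_l\Psi^l(\chi_l\mu),\qquad\psi_\mu=\sum_l\chi_l\psi^l_{\chi_l\mu}$$
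satisfy (a)–(c), because $\|\sigma\|_*\le\sum_l\|\chi_l\sigma\|_*$. ∎

### 4.4. An energy inequality

A time change makes all the kernels reversible with respect to one measure. Fix $W$ as in Proposition 4.3 and put $\lambda=W\pi$. Norms and scalar products of functions on $\mathsf X$ refer to $L^2(\lambda)$.

Choose versions $m_\theta=d\pi_\theta/d\pi$, with $m_{\theta_\circ}=1$, such that $\log m_\theta(x)$ is $\Lambda$-Lipschitz on $\mathcal K$ for every $x$. To do so, define them on a countable dense set of parameters, modify them on one null set, and extend by continuity. Set
$$\beta_\theta=\frac{m_\theta}{\Gamma W}\in\Big[\frac1{\Gamma^2W},\frac1W\Big],\qquad L_\theta=\beta_\theta(P_\theta-I),$$
$$R(x,dy)=\beta_{\theta_\circ}(x)P_{\theta_\circ}(x,dy)\mathbf 1_{\{y\ne x\}} .$$
The measure $J(dx,dy)=\lambda(dx)R(x,dy)$ is symmetric. By H1, H2 and the same choice of versions,
$$\beta_\theta(x)P_\theta(x,dy)\mathbf 1_{\{y\ne x\}}=a_\theta(x,y)R(x,dy)$$
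for $\lambda$-almost every $x$ and all $\theta\in\mathcal K$. Here $a_\theta$ is symmetric, takes values in $[\Gamma^{-2},\Gamma^2]$, and is $2\Lambda\Gamma^2$-Lipschitz in $\theta$. We extend it to $\theta\in\mathbb R^d$ with the same bounds. With $\Pi=I+L_{\theta_\circ}/2$, a $\lambda$-reversible Markov kernel, we have everywhere
$$\Gamma^{-2}R\le\beta_\theta P_\theta\le2\Gamma^2\Pi .\tag{4.2}$$

Let $(E_n)$ be independent standard exponential variables, independent of $\bigvee_n\mathcal F_n$. Hold the chain at $(X_n,\theta_n)$ for a time $E_n/\beta_{\theta_n}(X_n)$. Let $N_t$ count the steps made by time $t$, put $(Y_t,\vartheta_t)=(X_{N_t},\theta_{N_t})$, and let $\mathcal G_t$ be the history up to time $t$. Steps occur at rate $\beta_{\vartheta_t}(Y_t)\le1$.

Suppose $Y_0$ has a density at most $b_0$ with respect to $\lambda$. Induction on $n$ and (4.2) give
$$\mathbb P(Y_t\in B,\ N_t=n)\le b_0\frac{(2\Gamma^2t)^n}{n!}\lambda(B).\tag{4.3}$$
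For a stopping time $\zeta$, we may thus write
$$\mathbb P(Y_t\in dx,\ \vartheta_t\in d\theta,\ \zeta>t)=\lambda(dx)\rho_t(x,d\theta).$$
The density $p_t(x)=|\rho_t(x,\cdot)|$ is bounded on bounded time intervals.

Write $\nabla u(x,y)=u(y)-u(x)$, also when $u$ takes values in a space of functions or measures. By symmetry of $a_\theta J$, for bounded $u(x,\theta)$,
$$\mathbb E\big[L_{\vartheta_t}u(\cdot,\vartheta_t)(Y_t);\ \zeta>t\big]=-\frac12\int\nabla\rho_t\,(a\nabla u)\,dJ.\tag{4.4}$$
In the integrand, the measure $\nabla\rho_t(x,y)$ acts on a function of $\theta$. Finally, put
$$\|\sigma\|_r=\sup\{\sigma(g):\sup|g|+r\operatorname{Lip}(g)\le1\},\qquad\mathcal D_r(t)=\int\|\nabla\rho_t\|_r^2\,dJ .$$

**Proposition 4.5.** *Let $0<r\le r_0$ and $\bar\theta\in\mathcal K$, and let $v$ be a bounded deterministic function. Suppose that $Y_0$ has a bounded density and that, for $t<\zeta$,*
$$|\vartheta_t-\bar\theta|\le r,\qquad|\vartheta_t-\vartheta_{t-}|\le v(t).$$
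*Then, for $s\le t$,*
$$\|p_t\|^2+\int_s^t\mathcal D_r(z)\,dz\le C\|p_s\|^2+\frac Cr\int_s^tv(z)\|p_z\|^2dz,$$
*where $C$ depends only on $d,\Lambda,\Gamma,r_0$.*

*Proof.* Apply Lemma 4.4 in the variable $(\theta-\bar\theta)/r$. Put $\mathbf N(t)=\int\Psi(\rho_t(x))\lambda(dx)$, which is comparable to $\|p_t\|^2$. Fix $s<t$ and let $u(x,\cdot)=\psi_{\rho_t(x)}$. By part (b),
$$\mathbf N(t)-\mathbf N(s)\le\mathbb E[u(Y_t,\vartheta_t);\zeta>t]-\mathbb E[u(Y_s,\vartheta_s);\zeta>s].$$
At a step time $z\le\zeta$, the process $u(Y_z,\vartheta_z)\mathbf 1_{\{\zeta>z\}}$ increases by at most
$$u(Y_z,\vartheta_{z-})-u(Y_{z-},\vartheta_{z-})+Cr^{-1}v(z)\,p_t(Y_z).$$
This follows from part (a) if $z<\zeta$, and from $u\ge0$ if $z=\zeta$. At other times the process does not increase. Compensating the steps and using (4.2), we obtain
$$\mathbf N(t)-\mathbf N(s)\le\int_s^t\mathbb E\Big[L_{\vartheta_z}u(\cdot,\vartheta_z)(Y_z)+\frac{Cv(z)}r\,\Pi p_t(Y_z);\ \zeta>z\Big]dz .$$
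The laws $\lambda\rho_z$ and $\lambda\rho_t$ differ in total variation by at most $\epsilon_{s,t}=2(t-s)+\mathbb P(s<\zeta\le t)$. Replace the first by the second. Then (4.4), part (c) and $\langle p_t,\Pi p_t\rangle\le\|p_t\|^2$ give
$$\mathbf N(t)-\mathbf N(s)\le-C^{-1}(t-s)\mathcal D_r(t)+\frac Cr\|p_t\|^2\int_s^tv(z)\,dz+O\big((t-s)\epsilon_{s,t}\big).$$
The last term is uniform on bounded time intervals. The same total variation bound shows that $\mathcal D_r$ and $t\mapsto\|p_t\|^2$ have locally bounded variation. Sum the inequality over partitions whose mesh tends to zero. ∎

### 4.5. Proof of Proposition 4.2

Take $W=1$ and $r=r_0=\max(1,\operatorname{diam}\mathcal K)$, and write $\mathcal D=\mathcal D_r$. By conditioning on $X_0$, we may assume that its density is bounded by some $b_0$. The step rate is at least $\Gamma^{-2}$, so almost surely $N_t>t/(2\Gamma^2)$ for large $t$.

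Let $\pi(B)>0$, let $t_1\ge1$ be large, and set
$$\zeta=\inf\{t\ge t_1:\ Y_t\in B\ \text{ or }\ N_t\le t/(2\Gamma^2)\}.$$
It suffices to show that $\zeta<\infty$ almost surely for every large $t_1$.

Proposition 4.5 applies with $v(t)=2\Gamma^2c_\star/t$ for $t>t_1$. Put $U(T)=\int_{t_1}^T\|p_t\|^2\,dt/t$. Then
$$\int_0^T\mathcal D\le C'+Cc_\star U(T),\tag{4.5}$$
where $C'$ is independent of $T$, and $C$ depends only on $d,\Lambda,\operatorname{diam}\mathcal K$.

For bounded $u\ge0$ on $\mathsf X$, Dynkin's formula and (4.4) give
$$\langle p_t,u\rangle\le\langle p_0,u\rangle+C\|\nabla u\|_{L^2(J)}\int_0^t\sqrt{\mathcal D}.$$
Take $u=p_t$. Since $\|\nabla p_t\|_{L^2(J)}^2\le\mathcal D(t)$,
$$\|p_t\|^2\le b_0+C\sqrt{\mathcal D(t)}\int_0^t\sqrt{\mathcal D}.$$
Divide by $t$ and integrate. Hardy's inequality $\int_0^T(t^{-1}\int_0^tf)^2dt\le4\int_0^Tf^2$ yields
$$U(T)\le b_0\log T+C\int_0^T\mathcal D.\tag{4.6}$$

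For small enough $c_\star$, (4.5) and (4.6) imply $U(T)+\int_0^T\mathcal D=O(\log T)$. Hence $\|p_t\|^2+t\mathcal D(t)$ is bounded along a sequence of times tending to infinity. Along a subsequence, $p_t$ converges weakly in $L^2(\lambda)$ to a function $p$ with $\nabla p=0$ $J$-almost everywhere. By irreducibility $p$ is constant. It vanishes on $B$, so it is zero. Therefore $\mathbb P(\zeta>t)=\langle p_t,1\rangle\to0$. ∎

### 4.6. Proof of Proposition 4.3

**Regeneration.** Since $\pi$ is not a point mass, H1 gives $\sum_{k\ge1}R^k(x,B)>0$ for all $x$ whenever $\lambda(B)>0$. Apply the small set theorem [17, Theorem 5.2.1] to $R$, completed by a cemetery state. It provides $k_0\ge1$, $\epsilon>0$ and a set $\mathsf C$ with $\lambda(\mathsf C)>0$ such that
$$R^{k_0}(x,B)\ge\epsilon\lambda(B\cap\mathsf C)\qquad(x\in\mathsf C).$$
Let $\nu=\lambda(\cdot\mid\mathsf C)$. By (4.2), and because the step rate is at most one,
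$$\mathbb P(Y_{k+1}\in B,\ N_{k+1}-N_k=k_0\mid\mathcal G_k)\ge\frac{e^{-1}\Gamma^{-2k_0}}{k_0!}R^{k_0}(Y_k,B)\ge\kappa(Y_k)\nu(B).$$
Here $\kappa=\epsilon'\mathbf 1_{\mathsf C}$, and $\epsilon'\in(0,e^{-2}]$ does not depend on the adaptation rule.

We use the splitting technique of [19]. With auxiliary coins, added to the filtration as they are tossed, we declare *regenerations* at integer times so that
$$\mathbb P(\text{regeneration at }k+1,\ Y_{k+1}\in B\mid\mathcal G_k)=\kappa(Y_k)\nu(B),$$
and so that a regeneration at $k+1$ implies $N_{k+1}-N_k=k_0$.

Put $T_\theta=e^{L_\theta}-\kappa\otimes\nu$ and $A_\theta=I-T_\theta$. The spectrum of $L_\theta$ lies in $[-2,0]$, and $\kappa\otimes\nu$ is $\epsilon'$ times the orthogonal projection onto $\mathbf 1_{\mathsf C}$. Thus $A_\theta$ is self-adjoint, $0\le A_\theta\le I$ and $A_\theta1=\kappa$. Uniformly in $\theta\in\mathcal K$,
$$\langle u,A_\theta u\rangle\asymp\|\nabla u\|_{L^2(J)}^2+\nu(u)^2 .\tag{4.7}$$
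In particular $A_\theta$ is injective.

The next lemma is a substitute for Kac's formula.

**Lemma 4.6.** *For every $c>0$ there is a summable sequence $\Phi$ with the following property. Suppose that $Y_0\sim\nu$, that $|\vartheta_0-\bar\theta|\le(k_0+1)v$ for a deterministic $\bar\theta\in\mathcal K$, and that all increments of the parameter are at most $v$. Then the first regeneration time $\tau$ satisfies*
$$\mathbb P(\tau\ge\ell)\le\Phi(\ell)\qquad\text{for all integers }1\le\ell\le c/v .$$

*Proof.* Constants are independent of $v$, $\bar\theta$ and the adaptation rule. Write $T=T_{\bar\theta}$ and $A=A_{\bar\theta}$. Define $\rho_t,p_t$ with $\zeta=\tau$, so that $p_0$ is a fixed multiple of $A1$.

**Step 1: a summable spectral quantity.** Let $\varsigma_\theta$ be the spectral measure of $A_\theta$ at the function $1$. With $\chi_\theta=(I+2^jA_\theta)^{-1}1$, set
$$q_j(\theta)=\int\frac{2^js}{(1+2^js)^2}\,\varsigma_\theta(ds)=2^j\langle\chi_\theta,A_\theta\chi_\theta\rangle .$$
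Then $\sum_jq_j(\theta_\circ)\le C\lambda(\mathsf X)$. Subtracting the equations that define $\chi_\theta$ and $\chi_{\theta_\circ}$ shows that
$$\langle A_\theta\chi_\theta-A_{\theta_\circ}\chi_{\theta_\circ},\ \chi_\theta-\chi_{\theta_\circ}\rangle\le0 .$$
By (4.7) and Cauchy–Schwarz, $q_j(\theta)\le C\sqrt{q_j(\theta)q_j(\theta_\circ)}$. Hence $q_j(\theta)\le Cq_j$ on $\mathcal K$, where $q_j:=q_j(\theta_\circ)+4^{-j}$ is summable.

**Step 2: comparison with the frozen process.** Set $F_t=\nabla\rho_t(a-a_{\bar\theta})$, a function on $\mathsf X^2$. Between integer times, (4.4) reads
$$\frac d{dt}\langle p_t,u\rangle=\langle p_t,L_{\bar\theta}u\rangle-\frac12\int F_t\nabla u\,dJ .$$
At time $k+1$, regeneration removes $(\kappa\otimes\nu)p_k$. The semigroup $e^{sL_{\bar\theta}}$ decreases its own Dirichlet form. Duhamel's formula and (4.7) therefore give
$$p_{k+1}=Tp_k+\Delta_k,\qquad|\langle\Delta_k,u\rangle|\le C\langle u,Au\rangle^{1/2}\int_k^{k+1}\|F_t\|_{L^2(J)}dt .\tag{4.8}$$

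**Step 3: size of the perturbation.** Let $t_j=2^j-1$ and $f_j^2=\int_{t_j}^{t_{j+1}}\|F_t\|_{L^2(J)}^2dt$. We claim that, if $2^jv\le c$,
$$f_j\le C2^jv\,(\|p_{t_j}\|+4^{-j}).\tag{4.9}$$
Split $\rho_t=\rho_t'+\rho_t''$ according to whether $N_t\le b2^j$ or not, where $b\ge1$ is a large constant.

The part $\rho'$ corresponds to the stopping time $\tau\wedge\inf\{t:N_t>b2^j\}$. It is carried by the ball with centre $\bar\theta$ and radius $r=(k_0+1+b)2^jv\le C$. Proposition 4.5 and Gronwall's lemma give
$$\int_{t_j}^{t_{j+1}}\int\|\nabla\rho'_t\|_r^2\,dJ\,dt\le C\|p_{t_j}\|^2 .$$
On that ball, $|a-a_{\bar\theta}|+r\operatorname{Lip}(a)\le Cr$. So $\rho'$ contributes at most $Cr\|p_{t_j}\|$ to $f_j$.

By (4.3), the contribution of $\rho''$ to $|F_t|$ is at most
$$Cv\sum_{n>b2^j}(k_0+1+n)\frac{(4\Gamma^22^j)^n}{n!}\le Cve^{-2^j}$$
when $b$ is large enough. This proves (4.9).

**Step 4: a recursion over scales.** The spectral theorem gives $\|T^{t_j}p_0\|\le C2^{-j}\sqrt{q_j}$. For $i<j$ and $\|u\|=1$, it also gives
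$$\sum_{t_i\le k<t_{i+1}}\langle u,AT^{2(t_j-1-k)}u\rangle\le C2^{i-j}.$$
Indeed, the sum is at most one, and for $i\le j-2$ each term is at most $C2^{-j}$.

Put $s_j=\sum_{i<j}2^{i/2}f_i$. Iterating (4.8) and using Cauchy–Schwarz on each block, we obtain
$$\|p_{t_j}\|\le C2^{-j}\sqrt{q_j}+C2^{-j/2}s_j .$$
Substitution in (4.9) yields
$$s_{j+1}\le(1+C2^jv)s_j+Cv2^{j/2}\sqrt{q_j}.$$
When $2^jv\le c$, the product $\prod_{i<j}(1+C2^iv)$ is bounded. Therefore
$$\int_0^{t_j}\|F_t\|_{L^2(J)}dt\le s_j\le C2^{-j/2}\bar q_j,\qquad\bar q_j:=\sum_{i\le j}2^{(i-j)/2}\sqrt{q_i}.\tag{4.10}$$
By Young's inequality, $\sum_j\bar q_j^{\,2}<\infty$.

**Step 5: the surviving mass.** Let $j\ge1$, and let $\operatorname{Av}$ denote the average over $2^{j-1}\le n<2^j$. By monotonicity and (4.8),
$$\mathbb P(\tau\ge2^j)\le\operatorname{Av}\langle p_n,1\rangle=\operatorname{Av}\langle T^np_0,1\rangle+\sum_{k<t_j}\langle\Delta_k,u_k\rangle,$$
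where $u_k=\operatorname{Av}(\mathbf 1_{\{n>k\}}T^{n-1-k}1)$.

The first term is $C\operatorname{Av}\int s(1-s)^n\varsigma_{\bar\theta}(ds)\le C2^{-j}q_j$. Moreover, $u_k=g_k(A)1$ with $0\le g_k(s)\le\min(1,2^{1-j}/s)$, so $\langle u_k,Au_k\rangle\le C2^{-j}q_j$. By (4.8) and (4.10),
$$\mathbb P(\tau\ge2^j)\le C2^{-j}\big(q_j+\bar q_j\sqrt{q_j}\big)\le C2^{-j}\bar q_j^{\,2}.$$
Take $\Phi(1)=1$, and $\Phi(\ell)=C2^{-j}\bar q_j^{\,2}$ for $2^j\le\ell<2^{j+1}$. ∎

*Proof of Proposition 4.3.* Let $\sigma_1<\sigma_2<\cdots$ be the regeneration times. Put $\tau_i=\sigma_{i+1}-\sigma_i$ if $\sigma_i<\infty$, and $\tau_i=0$ otherwise.

Each visit to $\mathsf C$ covers an integer time with conditional probability at least $e^{-1}$. By the conditional Borel–Cantelli lemma, $\mathcal R$ coincides almost surely with the event that all $\sigma_i$ are finite.

As $n_0\to\infty$, the conditional law of $Y_{k+1}$ given $\mathcal G_k$ approaches $e^{L_{\theta_0}}(Y_k,\cdot)$ in expected total variation, for each fixed $k$. Thus $\mathbb P(\sigma_1>k)\to\mathbb E[T_{\theta_0}^k1(X_0)]$. Since $A_{\theta_0}$ is injective, $T_{\theta_0}^k1$ decreases to zero almost everywhere. Hence $\sigma_1$ is negligible.

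Let $\mathcal H_i$ be generated by $\sigma_i$ and the history up to time $\sigma_i-1$. Given $\mathcal H_i$, on $\{\sigma_i<\infty\}$, the variable $Y_{\sigma_i}$ has law $\nu$. Since $N_{\sigma_i-1}\ge i-1$, all increments after time $\sigma_i-1$ are at most $v=c/\ell_i$, where $\ell_i=i-1+n_0$. Apply Lemma 4.6 conditionally on any event of $\mathcal H_i$ on which $\vartheta_{\sigma_i-1}$ is within $v$ of a fixed $\bar\theta$. We get
$$\mathbb P(\tau_i\ge\ell\mid\mathcal H_i)\le\Phi(\ell)\qquad(1\le\ell\le\ell_i).$$
It follows that $\sum_i\mathbb P(\tau_i\ge\ell_i)\le\sum_{\ell\ge n_0}\Phi(\ell)$, which is finite and tends to zero. Consequently $\mathbb P(\mathcal R)\to1$, and $\sum_i\tau_i\mathbf 1_{\{\tau_i\ge\ell_i\}}$ is negligible.

Let $O_i=\int_0^{\tau_i\wedge\ell_i}\mathbf 1_B(Y_{\sigma_i+t})\,dt$. By (4.3), for every $\ell$,
$$\mathbb E[O_i\mid\mathcal H_i]\le C_\ell\lambda(B)+\sum_{l>\ell}\Phi(l).$$
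This is at most $\eta/4$ if $\ell$ is large and $\pi(B)$ is then small enough. Also
$$\sum_i\frac{\mathbb E[O_i^2]}{\ell_i^2}\le\sum_i\ell_i^{-2}\sum_{l\le\ell_i}2l\Phi(l)\le4\sum_l\Phi(l)\min(1,l/n_0),$$
which is finite and tends to zero as $n_0\to\infty$.

The variable $O_i$ is $\mathcal H_{i+2}$-measurable. Thus the differences $O_i-\mathbb E[O_i\mid\mathcal H_i]$ form two martingale difference sequences, one for even and one for odd $i$. Let $G_n$ be their sum over $i\le n$. Doob's inequality and summation by parts show that $G_n/n\to0$ almost surely, and that $\sup_n|G_n|/\ell_n\to0$ in probability as $n_0\to\infty$. Therefore $\sup_n(\sum_{i\le n}O_i-\eta n/2)$ is negligible.

The time spent in $B$ before the $n$-th step is at least $\sum_{k<n}b_kE_k$, where $b_k=(W\mathbf 1_B)(X_k)$. That step occurs no later than $\sigma_n$. Combining the three negligible quantities above shows that
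$$Z'=\sup_n\Big(\sum_{k<n}b_kE_k-\eta n/2\Big)$$
is negligible.

It remains to remove the $E_k$. Put $Z=\sup_n(\sum_{k<n}b_k-\eta n)$. Given the discrete chain, the Paley–Zygmund inequality shows that $\sum_{k<n}b_kE_k\ge\frac12\sum_{k<n}b_k$ with probability at least $1/8$, for each $n$. On $\{Z>z\}$, the conditional probability of $\{Z'>z/2\}$ is thus at least $1/8$. Since $\mathcal R$ is determined by the discrete chain, $Z$ is negligible too. ∎

## 5. Proofs for Section 3

### 5.1. Proofs of Propositions 3.1 and 3.2

In family (a), the logarithms of the mixture weights are locally Lipschitz. The logarithm of a Student density has a gradient in the location and scale parameters that is bounded in the space variable, locally uniformly in the parameters. Taking a minimum preserves log-Lipschitz bounds, so H2 holds for (b) and (c). These two families are irreducible because their proposal densities are positive. Now apply Theorem 2.1(i) with $H_\theta=f$.

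In cases (b) and (c), H2 bounds the probability of leaving any given starting point from below, uniformly on $\mathcal K$. So a move is eventually accepted. Conditionally on this having happened by time $m$, the law of $X_m$ is absolutely continuous, and we apply the theorem from time $m$. This proves Proposition 3.1.

In Proposition 3.2, the Hastings ratio depends on $\theta$ only through the factor $e^{\langle\theta,\phi(y)-\phi(x)\rangle}$. Since $\phi$ is bounded, H1–H3 follow. The function $\log\pi(e^{\langle\theta,\phi\rangle})-\langle\theta,s\rangle$ is strictly convex and coercive by the assumption on $s$, and its gradient is $-h$. After adding a constant, it serves as $w$. ∎

### 5.2. Proof of Proposition 3.3

Let $g(u)\in\{0,1\}$ be the parity of the integer $u$. In all three examples we take $w'=-h$.

**(i)** Let $\mathsf X=\{(j,u)\in\mathbb Z^2:0\le j\le u\}$ and $H_\theta(j,u)=g(u)-\theta$. Let $a_\theta(u)\in[1/16,1]$ be a Lipschitz function of $|\theta-g(u)|$, equal to $1$ when this distance is at most $1/3$ and to $1/16$ when it is at least $2/3$.

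From $(j,u)$, the chain makes an *attempt* with probability $2^{-j-1}$ and otherwise stays put. An attempt leads to the following moves.

| Move | Probability |
|---|---|
| $j\to j+1$ | $2/100$ |
| $j\to j-1$ | $1/100$ |
| $u\to u+1$ | $a_\theta(u)/10$ |
| $u\to u-1$ | $8a_\theta(u-1)/10$ |

With the remaining probability there is no move, and moves out of $\mathsf X$ are cancelled. Detailed balance holds for $\pi(j,u)\propto4^j8^{-u}$, which is summable. Conditions H1–H4 hold, and $\theta_n\in[0,1]$ if $\theta_0\in[0,1]$.

First remove the constraint $j\le u$, allowing $u\in\mathbb Z$, and start from $(0,0)$. Let $(J_k,U_k)$ be the state before the $k$-th attempt, $T_k$ the waiting time for that attempt, and $n_k=T_1+\dots+T_k$. The process $J$ is a reflected random walk with drift $1/100$. We can realize the geometric waiting times so that
$$2^{J_k}E_k\le T_k\le2^{J_k+1}(1+E_k),$$
with standard exponential variables $E_k$ independent of each other and of $J$.

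For large $k$, $J_k$ differs by a constant from an unreflected walk $\tilde J_k$. Extend $\tilde J$ and $E$ to negative indices. The sequence
$$V_k=E_k^{-1}\sum_{l<k}2^{\tilde J_l-\tilde J_k}(1+E_l)$$
is finite, stationary and ergodic, and $(n_k+c)/T_k\le1+3V_k$ for large $k$.

At the $k$-th attempt, $|\theta-g(U_k)|\le\exp(-cT_k/(n_k+c))$. Call the attempt *good* if $|\theta-g(U_k)|\le1/3$. For large $k$ this holds whenever $2+6V_k\le c$. So, for large $c$, attempts that are not good have upper frequency at most $1/100$.

The conditional drift of $U$ is $1/20$ at a good attempt and at least $-1$ at any attempt. The martingale law of large numbers gives $\liminf U_k/k>0.039$. Therefore $U_k-J_k\to\infty$. Each parity of $U_k$ has lower frequency above $0.019$, so good attempts occur infinitely often at both parities. Hence $\liminf\theta_n\le1/3$ and $\limsup\theta_n\ge2/3$.

The unconstrained model is invariant under $u\mapsto u+2$. Started from $(0,2m)$ with $m$ large, it never reaches $\{j=u\}$ with positive probability. On that event it coincides with the constrained model.

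**(ii)** Choose increasing integers $n_i\ge2^{i+1}$, $i\ge1$, with $n_i\gamma_{3n_i}\ge2^i$. On $\mathsf X=\{0,1,\dots\}$ put
$$P(0,i)=1/n_i,\qquad P(i,0)=\gamma_{3n_i}/2,$$
with the remaining mass on the diagonal. This chain is reversible, and $\pi(i)/\pi(0)=2/(n_i\gamma_{3n_i})$ is summable. Let $H_\theta(x)=\mathbf 1_{\{x\ne0\}}-\theta$, whose mean field vanishes only at $1-\pi(0)$.

The chain spends a positive fraction of its time at $0$. So, with probability bounded below, it jumps to $i$ during $[n_i,2n_i]$ and stays there for $\lceil1/\gamma_{3n_i}\rceil\le n_i$ steps. This multiplies $1-\theta$ by at most $1/e$. With positive probability this happens for infinitely many $i$, which prevents convergence to $1-\pi(0)$.

**(iii)** On $\mathsf X=\{0,1,\dots\}$, let $n_u=2^{2^{u+3}}$, $\epsilon_u=n_u^{-3/4}$ and
$$P_\theta(u,u+1)=\tfrac12P_\theta(u+1,u)=n_{u+1}^{-2}+\big(2\epsilon_u-|\theta-g(u)|\big)_+ ,$$
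with the remaining mass on the diagonal. These kernels are uniformly Lipschitz in $\theta$ and reversible with respect to $\pi(u)=2^{-u-1}$.

Let $H_\theta(u)$ be the projection of $(g(u)-\theta)/\epsilon_u$ onto $[-1,1]$. Then H3 and H4 hold, $h(1/2)=-1/3$, and $w(\mathcal L)$ has empty interior by Sard's theorem. Start from a large $u_0$ with $\theta_0=g(u_0)$. The iterates remain in $[-c/2,1+c/2]$.

Suppose that the chain enters a large state $u$ by time $n_{u-1}/2$. While it stays at $u$, two facts hold.

- The parameter is within $2\epsilon_{u-1}$ of $g(u-1)$ only before time $n_{u-1}$, and for at most $1+4\epsilon_{u-1}n_{u-1}/c$ steps. The probability of stepping down before time $n_u/2$ is therefore $O(n_{u-1}^{-1/2})$.
- After time $n_u^{3/4}$ the step sizes are below $\epsilon_u$, and they sum to more than $2$ by time $n_u/4$. Thus $|\theta_n-g(u)|\le\epsilon_u$ for $n\ge n_u/4$. The probability of still being at $u$ at time $n_u/2$ is at most $\exp(-\epsilon_un_u/4)$.

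Moreover, the probability of stepping up before time $n_u/2$ while $|\theta-g(u)|>2\epsilon_u$ is at most $n_un_{u+1}^{-2}$. All these bounds are summable in $u$. Hence, with positive probability, the chain climbs forever and $\theta_n$ approaches $0$ and $1$ alternately. Then $1/2\notin\mathcal L$ is a limit point. ∎

## References

[1] C. Andrieu, É. Moulines and P. Priouret, Stability of stochastic approximation under verifiable conditions, *SIAM J. Control Optim.* 44 (2005).

[2] Y. Atchadé and G. Fort, Limit theorems for some adaptive MCMC algorithms with subgeometric kernels, *Bernoulli* 16 (2010).

[3] A. Benveniste, M. Métivier and P. Priouret, *Adaptive Algorithms and Stochastic Approximations*, Springer, 1990.

[4] V. S. Borkar, Stochastic approximation with 'controlled Markov' noise, *Systems Control Lett.* 55 (2006).

[5] V. Borkar, S. Chen, A. Devraj, I. Kontoyiannis and S. Meyn, The ODE method for asymptotic statistics in stochastic approximation and reinforcement learning, arXiv:2110.14427.

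[6] H.-F. Chen and Y.-M. Zhu, Stochastic approximation procedures with randomly varying truncations, *Sci. Sinica Ser. A* 29 (1986).

[7] A. Chotard, Ergodicity of an adaptive MCMC sampler under a probability bound, arXiv:2602.06568.

[8] R. V. Craiu, L. Gray, K. Łatuszyński, N. Madras, G. O. Roberts and J. S. Rosenthal, Stability of adversarial Markov chains, with an application to adaptive MCMC algorithms, *Ann. Appl. Probab.* 25 (2015).

[9] G. Fort, B. Jourdain, E. Kuhn, T. Lelièvre and G. Stoltz, Convergence of the Wang–Landau algorithm, *Math. Comp.* 84 (2015).

[10] G. Fort, É. Moulines, A. Schreck and M. Vihola, Convergence of Markovian stochastic approximation with discontinuous dynamics, arXiv:1403.6803.

[11] H. J. Kushner and D. S. Clark, *Stochastic Approximation Methods for Constrained and Unconstrained Systems*, Springer, 1978.

[12] H. J. Kushner and G. G. Yin, *Stochastic Approximation and Recursive Algorithms and Applications*, 2nd ed., Springer, 2003.

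[13] P. Laitinen and M. Vihola, An invitation to adaptive Markov chain Monte Carlo convergence theory, arXiv:2408.14903.

[14] K. Łatuszyński, G. O. Roberts and J. S. Rosenthal, Adaptive Gibbs samplers and related MCMC methods, *Ann. Appl. Probab.* 23 (2013).

[15] F. Liang, C. Liu and R. J. Carroll, Stochastic approximation in Monte Carlo computation, *J. Amer. Statist. Assoc.* 102 (2007).

[16] S. Liu, S. Chen and S. Zhang, The ODE method for stochastic approximation and reinforcement learning with Markovian noise, arXiv:2401.07844.

[17] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.

[18] A. S. Nemirovski and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.

[19] E. Nummelin, A splitting technique for Harris recurrent Markov chains, *Z. Wahrsch. Verw. Gebiete* 43 (1978).

[20] H. Robbins and S. Monro, A stochastic approximation method, *Ann. Math. Statist.* 22 (1951).

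[21] G. O. Roberts and J. S. Rosenthal, Coupling and ergodicity of adaptive Markov chain Monte Carlo algorithms, *J. Appl. Probab.* 44 (2007).

[22] E. Saksman and M. Vihola, On the ergodicity of the adaptive Metropolis algorithm on unbounded domains, *Ann. Appl. Probab.* 20 (2010).

[23] L. Younes, On the convergence of Markovian stochastic algorithms with rapidly decreasing ergodicity rates, *Stochastics Stochastics Rep.* 65 (1999).
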